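# Reduced expressions are hard to count and slow to mix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braid moves connect the reduced expressions for an element $w$ of a Coxeter group into a graph $\mathcal R(w)$. If only commutations occur, then the random walk on this graph mixes rapidly, and its vertices can be approximately counted in polynomial time. We show that both facts fail in general. First, it is NP-hard to approximate the number of reduced expressions for $w$, even within a factor exponential in the length of $w$, and even for simply laced diagrams of bounded degree. Second, exponentially narrow bottlenecks already occur in the finite Weyl groups of type $D_n$. They obstruct braid moves, flips in subword complexes, and moves that rewrite a contiguous fixed fraction of the word.

## Introduction

Let $(W,S)$ be a Coxeter group, and let $w\in W$. The graph $\mathcal R(w)$ has the reduced expressions for $w$ as its vertices and the braid moves as its edges. By the Matsumoto–Tits theorem, it is connected. Postnikov and Grinberg [PG], extending work of Bergeron, Ceballos and Labbé on subword complexes [BCL], proved parity laws for its cycles. Reiner and Roichman [RR] studied its diameter. In this note, we ask how well connected it is, and whether it can be used to sample and count reduced expressions.

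For elements whose only braid moves are commutations, the answer is classical. Their reduced expressions are the linear extensions of a poset [St2]. Exact counting is #P-complete [BW], but approximate counting takes randomized polynomial time [DFK], and the walk on $\mathcal R(w)$ mixes in polynomial time [KK].

We prove that neither positive result extends to all elements. Theorem 2.1 excludes every efficient algorithm for approximate counting or sampling, unless NP = RP. Theorem 2.2 is unconditional and concerns finite groups: for suitable $w\in D_n$, the reduced expressions form two large families separated by an exponentially small one. Both constructions rest on a branch node of the Coxeter diagram. They do not settle the case of the symmetric group.

We know of no earlier results of either kind for reduced expressions. Nearby recent work includes the NP-hardness of braid-move distances [Mar] and Markov chain experiments on pipe dreams [APP].

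Several ideas come from elsewhere. We count words by volumes, as in [Sta]. Encoding a cut problem by gadgets with two phases is familiar from spin systems [DFJ, Sly]. Powers of $2$ relating shifted tableaux to reduced expressions of type $D$ appear in [BH], and the hole of jeu de taquin is treated as a particle in [RS]. The mechanism behind Theorem 2.2 is analogous to the metastability of a polymer near an attractive wall [LT].

## 1. A motivating example

Consider the group $D_4$, with central generator $c$ and outer generators $1,2,3$. The element $c1c2c3c$ has $15$ reduced expressions:
$$c1c2c3c,\qquad 1c(12)c3c,\qquad c1c(23)c3,\qquad c(12)c(23)c,\qquad 1c(123)c3 .$$
Here, the letters inside a pair of parentheses may be ordered arbitrarily.

A *timed word* is a word together with an increasing sequence of real numbers, one for each letter. A word of length $\ell$ has timings of total volume $L^\ell/\ell!$ in an interval of length $L$.

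Cut an interval into three consecutive pieces of lengths $A,D,B$. Let $F(A,D,B)$ be the volume of all timings of our $15$ words with no letter $1$ in the first piece and no letter $3$ in the last piece. Then
$$F(A,D,B)=\sum_{i,k}N_{ik}\,\frac{A^i}{i!}\,\frac{D^{7-i-k}}{(7-i-k)!}\,\frac{B^k}{k!},$$
where $N_{ik}$ counts the words with no $1$ among the first $i$ letters and no $3$ among the last $k$. From the list, the nonzero values are
$$(N_{ik})_{0\le i,k\le2}=\begin{pmatrix}15&7&2\\7&5&2\\2&2&1\end{pmatrix}.$$
Thus
$$7!\,F=15D^7+49(A+B)D^6+(42A^2+210AB+42B^2)D^5+210AB(A+B)D^4+210A^2B^2D^3 .$$
In particular, $7!\,F(x,1-x,x)=15-7x+21x^2+O(x^3)$. We obtain
$$\frac{d^2}{dx^2}\log F(x,1-x,x)\Big|_{x=0}=\frac{581}{225}>0,\qquad \frac{\partial^2\log F}{\partial A\,\partial B}(0,1,0)=\frac{749}{225}>0. \tag{1}$$

The first inequality could not hold for a single commutation class. The analogous function would then measure parallel sections of a polytope, and would be log-concave by the Brunn–Minkowski theorem. We shall amplify this small failure of log-concavity into NP-hardness.

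## 2. The theorems

We use the standard terminology of [BB]. We write $\ell(w)$ for the length of $w$, and $|\mathcal R(w)|$ for the number of its reduced expressions. Braid moves include commutations. A *factor* of a word is a contiguous subword. A diagram is *simply laced* if $m_{s,t}\in\{2,3\}$ for all $s\ne t$.

**Theorem 2.1.** There exist constants $d$ and $\kappa>0$ with the following properties. Let the input be a simply laced Coxeter diagram of maximum degree at most $d$, together with a reduced expression for an element $w$.

**(a)** It is NP-hard to approximate $|\mathcal R(w)|$ within a factor of $e^{\kappa\ell(w)}$.

**(b)** Unless NP = RP, no randomized algorithm samples a reduced expression for $w$ within total variation distance $\varepsilon$ of uniform in time polynomial in the input size and $1/\varepsilon$.

The group $D_n$ has generators $s_0,s_1,\dots,s_{n-1}$, where $s_0$ and $s_1$ are both joined to the end $s_2$ of the path $s_2,\dots,s_{n-1}$. We call $s_0$ and $s_1$ the *branch letters*. Let $\beta$ denote the number of branch letters in an expression.

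**Theorem 2.2.** There exists $\alpha>0$ with the following property. For every sufficiently large $n$, there exist $w\in D_n$ and an integer $b$ such that a uniformly random reduced expression for $w$ satisfies $\beta\ge b$ and
$$\mathbb P(\beta=b)\ge n^{-4},\qquad \mathbb P(b<\beta\le b+\alpha n)\le e^{-\alpha n},\qquad \mathbb P(\beta>b+\alpha n)\ge\tfrac12 .$$

The *edge expansion* of a graph is the minimum of $|\partial X|/|X|$ over nonempty sets $X$ containing at most half of the vertices, where $\partial X$ is the set of edges leaving $X$.

The facets of the *subword complex* $\Delta(Q,w)$ correspond to the occurrences of reduced expressions for $w$ as subwords of $Q$. A *flip* exchanges one position of such an occurrence for another [KM].

**Corollary 2.3.** For large $n$, the elements $w$ constructed for Theorem 2.2 have the following properties.

**(a)** The edge expansion of $\mathcal R(w)$ is at most $n^6e^{-\alpha n}$.

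**(b)** Consider a Markov chain on the reduced expressions for $w$ that preserves the uniform distribution. Assume that each step either deletes at most $\alpha n$ letters and inserts as many, or rewrites a factor of length at most $\alpha^2\ell(w)/32$. Then the mixing time is at least $e^{\alpha n}/(4n^4)$.

**(c)** There is a word $Q$ of length $O(n^5)$ such that the flip graph of $\Delta(Q,w)$ has edge expansion at most $e^{-\alpha n/2}$.

We make no attempt to optimize the constants. Sections 3 and 4 prove Theorem 2.1. Sections 5–7 are independent of them and prove the remaining statements.

## 3. Integrals that count reduced expressions

**Definition 3.1.** Fix $T>0$. A *system* consists of a finite totally ordered set $X$ of *variables*, a set $E$ of pairs $u<v$ called *constraints*, and a finite list of *terms*, with repetitions allowed. Each term has one of these forms:

1. $T+t_v$ or $T-t_v$;
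2. $t_v-t_u$, where $(u,v)\in E$;
3. $F(t_p-t_a,\ t_q-t_p,\ t_b-t_q)$, where $(a,p),(p,q),(q,b)\in E$.

Let $\Omega$ be the set of all $t\in[-T,T]^X$ with $t_u\le t_v$ for every $(u,v)\in E$. Let $Z$ be the integral over $\Omega$ of the product of all terms.

**Proposition 3.2.** From a system, one can construct in polynomial time a simply laced diagram and a reduced expression for an element $w$ such that
$$|\mathcal R(w)|=\frac{\ell(w)!}{(2T)^{\ell(w)}}\,Z .$$
The length $\ell(w)$ is at most $|X|$ plus seven times the number of terms. If each variable occurs in boundedly many constraints and terms, then the diagram has bounded degree.

*Proof of Proposition 3.2.* We build a diagram in which some edges are oriented. Take one generator for each variable, and an edge $u\to v$ for each constraint. Then add new generators for each term.

- For $T+t_v$, add a generator $g$ with $g\to v$. For $T-t_v$, add one with $v\to g$.
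- For $t_v-t_u$, add a generator $g$ with $u\to g\to v$.
- For a term of the third form, add an unoriented copy of the diagram $D_4$. Add edges $a\to g\to b$ for each of its four generators $g$, as well as $p\to1$ and $3\to q$.

Let $\mathcal W$ be the set of words satisfying the following three conditions:

- Each generator outside the copies of $D_4$ occurs exactly once.
- The restriction to each copy is one of the $15$ words of Section 1.
- For each oriented edge $s\to s'$, every $s$ precedes every $s'$.

Choose one of the $15$ words for each copy. These choices are realized by a *standard* word in $\mathcal W$, formed as follows. List the variables in order. Put the generator of each $T+t_v$ into the gap before $v$, that of each $T-t_v$ into the gap after $v$, and that of each $t_v-t_u$ into the gap after $u$. Put each chosen word, as a block, into the gap after its variable $p$.

All standard words have the same product $w$. Every word in $\mathcal W$ orders its noncommuting letters as the corresponding standard word does, so it also has product $w$.

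The set $\mathcal W$ is closed under commutations. If a word in $\mathcal W$ has a factor $ss's$ with $m_{s,s'}=3$, then the edge $\{s,s'\}$ is unoriented and thus lies in a copy of $D_4$. Replacing this factor by $s'ss'$ therefore preserves all three conditions. Finally, no word in $\mathcal W$ has two equal adjacent letters.

Tits' theorem [BB, Theorem 3.3.1] says that any nonreduced word acquires two equal adjacent letters after suitable braid moves, and that braid moves connect all reduced expressions for an element. Hence $\mathcal W$ is exactly the set of reduced expressions for $w$.

Now compute the volume of all timings in $[-T,T]$ of the words in $\mathcal W$. It equals $|\mathcal R(w)|(2T)^{\ell(w)}/\ell(w)!$. On the other hand, fix the times $t\in\Omega$ of the variables. The timed words on the generators belonging to different terms can then be chosen independently, and the volume of choices for each term is the value of that term. So the total volume is also $Z$. The length and degree bounds follow from the construction. ∎

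## 4. The proof of Theorem 2.1

Let $\operatorname{MC}(\Gamma)$ be the size of a maximum cut of a graph $\Gamma$. We use the following known result [BK]: there is a $\gamma>0$ such that it is NP-hard to estimate $\operatorname{MC}(\Gamma)$ within an additive error $\gamma N$, for graphs with $N$ vertices and maximum degree $3$.

*Proof of Theorem 2.1.* **(a)** Let $\Gamma$ be such a graph. Choose a proper coloring $\chi$ with colors $1,2,3,4$ greedily. Set $\varepsilon=\gamma/11$. All constants chosen below are independent of $\Gamma$, except for $C_\Gamma$.

*Step 1: A continuous form of the cut problem.* By (1) and the homogeneity of $F$, we can choose $0<\theta<1/8$ such that:

- the function $g(x)=\log F(x,1-x,x)$ satisfies $g''>0$ on $[0,2\theta]$;
- we have $\partial_A\partial_B\log F>0$ whenever $0\le A,B\le2\theta$ and $D\ge1/2$.

Set $\eta=\theta/2$. For colors $i<k$, the function
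$$(\delta,\delta')\longmapsto\log F(\theta-\delta,\ k-i-2\theta,\ \theta+\delta')$$
has negative mixed derivative on $[-\eta,\eta]^2$. Multiplying it by a positive constant and adding an affine function, we can therefore obtain a function $\psi_{ik}$ that equals $1$ at $\pm(\eta,-\eta)$ and $0$ at $\pm(\eta,\eta)$.

Let $h(\delta)$ be a large positive multiple of $g(\theta+\delta)$, plus the affine function that makes $h(\pm\eta)=0$. If the multiple is large enough, then
$$H(\delta)=\sum_v h(\delta_v)+\sum_{\substack{uv\text{ an edge}\\ \chi(u)<\chi(v)}}\psi_{\chi(u)\chi(v)}(\delta_u,\delta_v)$$
is convex in each variable separately on $[-\eta,\eta]^N$. Its maximum is thus attained at a corner of this cube. Hence $\max H=\operatorname{MC}(\Gamma)$.

*Step 2: Variables and constraints.* Every variable will have a *nominal value*. We order the variables by these values, breaking ties arbitrarily. The symbol $\langle\nu\rangle$ denotes a variable of nominal value $\nu$ that belongs only to the vertex or edge under discussion. We call such variables *pinned*.

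For each vertex $v$ of color $i$, introduce variables $v$ and $v^+$ of nominal values $i$ and $i+1$, and four pinned variables. Impose the constraints
$$\langle i-\theta\rangle\le v\le\langle i+1-\theta\rangle\le v^+,\qquad \langle i-\eta\rangle\le v\le\langle i+\eta\rangle,\qquad v\le v^+ .$$
For each edge $uv$ with colors $i<k$, introduce two pinned variables with the constraints
$$u\le\langle i+\theta\rangle\le\langle k-\theta\rangle\le v .$$

For $\delta\in[-\eta,\eta]^N$, define the *ideal point* $t(\delta)$ by $t_v=\chi(v)+\delta_v$ and $t_{v^+}=t_v+1$, with all pinned variables at their nominal values.

Each displayed chain of four variables defines a term of the third form. At $t(\delta)$, these terms are exactly the values of $F$ occurring in $H(\delta)$. Substitute these terms into $H$, and replace $\delta_v$ by $t_v-\chi(v)$ in the affine parts. This gives a function $\Psi(t)$ with $\Psi(t(\delta))=H(\delta)$.

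The *defects* of $t$ are the numbers $t_{\langle\nu\rangle}-\nu$ and $t_{v^+}-t_v-1$. There are at most $8N$ of them.

*Claim 1:* There is a constant $L$ such that every $t$ satisfying the constraints has
$$\Psi(t)\le\operatorname{MC}(\Gamma)+L\sum_{\text{defects }x}|x| .$$

*Proof of Claim 1:* Let $\delta_v$ be the point of $[-\eta,\eta]$ nearest to $t_v-\chi(v)$. By the constraints, each coordinate of $t-t(\delta)$ is bounded in absolute value by the sum of the absolute defects at its own vertex or edge.

Each term is a polynomial that is bounded away from zero at ideal points, and the coordinates of ideal points are bounded. Moving its arguments a distance $r$ from an ideal point therefore raises its logarithm by at most a constant times $r$. The affine parts satisfy the same bound. Each defect is charged boundedly many times, because $\Gamma$ has bounded degree. This proves Claim 1.

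*Step 3: Penalizing the defects.* We modify $\Psi$ in three ways.

First, for every vertex $v$, add $\Lambda(\log(1+x)-x)$, where $x=t_{v^+}-t_v-1$. Choose $\Lambda$ so large that this is at most $\varepsilon-L|x|$ for all $x>-1$. Note that $1+x$ is a term of the second form.

Second, the function now contains $O(N)$ linear summands $\lambda t_u$ with bounded coefficients. Replace each by
$$|\lambda|\,T\log\bigl(1+\operatorname{sgn}(\lambda)\,t_u/T\bigr).$$
This never increases the function. Choose the integer $T>6$ so large that the total decrease at every ideal point is at most $\varepsilon N$.

Third, for every pinned variable $u=\langle\nu\rangle$, add
$$\Lambda'\left((T+\nu)\log\frac{T+t_u}{T+\nu}+(T-\nu)\log\frac{T-t_u}{T-\nu}\right).$$
This is strictly concave, with maximum $0$ at $t_u=\nu$. Choose $\Lambda'$ so large that it is at most $\varepsilon-L|t_u-\nu|$.

The result has the form
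$$\Phi=C_\Gamma+\sum_i m_i\log f_i,$$
where the $f_i$ are $O(N)$ terms as in Definition 3.1. The weights $m_i\ge0$ come from a fixed finite set, and $C_\Gamma$ is a sum of $O(N)$ numbers from a fixed finite set. Claim 1 gives
$$\Phi\le\operatorname{MC}(\Gamma)+8\varepsilon N\qquad\text{on }\Omega. \tag{2}$$

At the ideal point of a maximum cut, we have $\Phi\ge\operatorname{MC}(\Gamma)-\varepsilon N$. Move each $\delta_v$ slightly toward $0$, so that all constraints become strict. By continuity of the individual summands, there is a constant $\rho>0$ such that
$$\Phi\ge\operatorname{MC}(\Gamma)-2\varepsilon N\qquad\text{on a cube of side }\rho\text{ inside }\Omega. \tag{3}$$
We may assume that all $f_i$ are bounded below on this cube by a positive constant. They are also bounded above on $\Omega$ by a constant.

*Step 4: Counting.* Form the system in which $f_i$ is repeated $\lceil Km_i\rceil$ times. By (2) and (3),
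$$\bigl|\log Z-K(\operatorname{MC}(\Gamma)-C_\Gamma)\bigr|\le8\varepsilon KN+C_1N .$$
Here $C_1$ accounts for the rounding and for the volumes of $\Omega$ and of the cube. It does not depend on $K$. Fix an integer $K\ge C_1/\varepsilon$.

Proposition 3.2 now yields a diagram of degree at most some constant $d$, and an element $w$ with $\ell(w)\le C_2N$. Set $\kappa=\varepsilon K/C_2$. An approximation of $|\mathcal R(w)|$ within a factor $e^{\kappa\ell(w)}$ determines $\operatorname{MC}(\Gamma)-C_\Gamma$ within $10\varepsilon N$.

The finitely many multiplicities, and rational approximations of the finitely many summands of $C_\Gamma$, can be built into the reduction. We thus obtain $\operatorname{MC}(\Gamma)$ within $11\varepsilon N=\gamma N$ in polynomial time. This proves **(a)**.

**(b)** This is the usual self-reduction [JVV]. A uniform reduced expression for $w$ ends in a descent $s$ with probability $|\mathcal R(ws)|/|\mathcal R(w)|$. For some $s$, this is at least $1/\ell(w)$. A sampler lets us find a letter whose probability is at least $1/(2\ell(w))$, and estimate that probability to any inverse polynomial relative accuracy. Repeating this with $ws$ approximates $|\mathcal R(w)|$ within a factor of $2$, with high probability. By **(a)**, this gives NP $\subseteq$ BPP, hence NP = RP. ∎

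## 5. Type $D$ and shifted tableaux

We regard $D_n$ as the group of signed permutations $u=[u_1,\dots,u_n]$ with an even number of negative entries. For $i\ge1$, right multiplication by $s_i$ exchanges $u_i$ and $u_{i+1}$. Right multiplication by $s_0$ replaces $(u_1,u_2)$ by $(-u_2,-u_1)$.

**Definition 5.1.** Let $n\ge5$ be odd, and let $1\le j\le(n-1)/2$. We obtain $w_j\in D_n$ from $[-n,\dots,-2,-1]$ by deleting $-(j+1)$ and inserting $j+1$ at position $j+1$.

We call the labels $1,\dots,n$ *wires*, and write $x$ for the wire $j+1$. Let $p_a=u^{-1}(a)$ be the signed position of wire $a$.

A step $u\to us$ exchanges an inner wire $a$ with an adjacent outer wire $b$. Let $\epsilon_b$ be the sign of $b$ before the step, and $\epsilon_a$ the sign of $a$ after it. The step crosses exactly one reflecting hyperplane: the form $\epsilon_bp_b-\epsilon_ap_a$ changes from positive to negative. An expression is reduced if and only if it crosses no hyperplane twice.

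Call the step *admissible* if the outer wire is $x$ or has sign $+$, and the inner wire is $x$ or receives sign $-$.

**Lemma 5.2.** An expression for $w_j$ is reduced if and only if all its steps are admissible.

*Proof of Lemma 5.2.* A step is admissible exactly when its form is $p_a+p_b$ or $p_a\pm p_x$, with $a,b\ne x$. No two of these forms are negatives of each other. So admissible steps cannot cross a hyperplane twice.

Conversely, the form of any step in a reduced expression is positive at the identity and negative at $w_j$. This excludes all the other forms. Indeed, $p_a-p_b$ has the same sign at both ends, the forms $-p_a-p_b$ and $-p_a-p_x$ start negative, and $p_x-p_a$ ends positive. ∎

The *shifted diagram* of a strict partition $\lambda$ consists of the cells $(r,c)$ with $r\le c<r+\lambda_r$. The cells $(r,r)$ are *diagonal*. Let $g^{\lambda/\mu}$ be the number of standard tableaux of shifted shape $\lambda/\mu$.

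Set $\delta_n=(n,n-1,\dots,1)$. Let $\lambda^b$ be $\delta_n$ with its part $b$ omitted. Its diagram is that of $\delta_n$ without the lowest $b$ cells of column $n$.

Let $U$ be a standard tableau of shape $\lambda/(a+1)$. Its *path* starts at $(1,a+1)$ and repeatedly moves to the right or lower neighbor in $\lambda$ with the smaller entry, until neither neighbor exists. Moving the entries one step backward along the path is the *jeu de taquin slide*. It gives a standard tableau $U'$ with inner shape $(a)$. The reverse slide recovers $U$ from $U'$ and the last cell of the path.

Let $\tau_m$ count the standard tableaux of shape $\lambda^j/(j+1)$ whose path ends in column $n$ and contains exactly $m$ diagonal cells.

**Proposition 5.3.**

**(a)** We have $\ell(w_j)=|\delta_n|-2j-1$. Every reduced expression for $w_j$ has $\beta=n-2+m$ for some $0\le m\le n-2j$. The number of such expressions is $\tau_0$ if $m=0$, and $2^{m-1}\tau_m$ if $m\ge1$.

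**(b)** A factor of length $L$ of such an expression contains at most $\sqrt{8L}+1$ branch letters.

*Proof of Proposition 5.3.* **(a)** The *state* of $u$ records its positions $2,\dots,n$. We write $x$ for the wire $x$, and the sign for any other wire. Admissible steps act on states by the following moves:

1. $-+\ \to\ +-$;
2. $x+\ \to\ +x$;
3. $-x\ \to\ x-$;
4. a first letter $+$ becomes $-$, provided that $x$ occurs in the state;
5. a first letter $x$ becomes $-$;
6. a first letter $+$ becomes $x$, provided that $x$ does not occur in the state.

Moves 1–3 are made by the $s_i$ with $i\ge2$. The two branch letters bring the innermost wire to position $2$ with opposite signs. Hence exactly one of them performs a given move 4 or 5. Either of them performs move 6, and the choice determines the sign of $x$.

Admissible steps preserve the order of the $p_a$ with $a\ne x$. So a sequence of them from the identity ends at $w_j$ exactly when it leads from the state $+^{j-1}x+^{n-j-1}$ to the state $-^{j-1}x-^{n-j-1}$ and leaves $x$ positive. (The sign in position $1$ is determined by parity.)

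A walk between these two states that uses move 6 exactly $m$ times thus represents one reduced expression if $m=0$, and $2^{m-1}$ otherwise. Moves 4 and 5 create the $n-2$ minus signs, so $\beta=n-2+m$.

Next, expand each state to a word of $n$ signs. Replace $x$ by $-+$, or, if $x$ is absent, put an extra $+$ in front. The positions of the minus signs are the parts of a strict partition $\mu$. Mark the addable cell $y$ of $\mu$ that corresponds to the inserted $-+$. If $x$ is absent, mark the addable diagonal cell instead.

Moves 1 and 4 add to $\mu$ an addable cell other than $y$. Moves 2 and 6 add $y$ and move the mark to the right. Moves 3 and 5 add $y$ and move the mark down. Altogether, the available moves correspond bijectively to the cells of $\delta_n$ addable to $\mu\cup\{y\}$. The mark moves to the added cell exactly when that cell is its right or lower neighbor.

Recording the growth of $\mu\cup\{y\}$ therefore gives a standard tableau whose path is the trajectory of the mark. Initially, $\mu=(j)$ and $y=(1,j+1)$. At the end, $\mu=\lambda^{j+1}$ and $y=(n-j,n)$. Move 6 occurs once for each diagonal cell of the path, and these cells lie between $(j+1,j+1)$ and $(n-j,n-j)$. This proves **(a)**.

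**(b)** Every move adds one cell to $\mu$, and this cell is diagonal exactly for moves 4 and 6. A factor that adds $r$ diagonal cells must add the whole triangle they span. So $L\ge r(r+1)/2$. Since moves 5 and 6 alternate, the factor has at most $2r+1\le\sqrt{8L}+1$ branch letters. ∎

## 6. Three estimates

Let $V(\lambda)=g^\lambda/|\lambda|!$. This is the volume of the order polytope of the shifted diagram. We use the product formula [Mac, §III.8]
$$V(\lambda)=\prod_i\frac1{\lambda_i!}\prod_{i<k}\frac{\lambda_i-\lambda_k}{\lambda_i+\lambda_k}.$$
Set $V_n=V(\delta_n)$, $q_i=(n+i)(n+1-i)$ and $\varphi(a)=q_1\cdots q_a/(2\cdot a!)$. The $q_i$ decrease with $i$. Let $\lambda^{a,b}$ be $\delta_n$ with the parts $a>b$ omitted. The product formula gives
$$\frac{V_n}{V_{n-1}}=\frac{(n-1)!}{(2n-1)!},\qquad V(\lambda^a)=V_n\varphi(a),\qquad V(\lambda^{a,b})=V_n\varphi(a)\varphi(b)\frac{a-b}{a+b}. \tag{4}$$

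Throughout this section, set $\ell=\ell(w_j)$ and
$$G_j=g^{\lambda^{2j+1}}=\ell!\,V_n\,\varphi(2j+1).$$
We first bound the number of tableaux whose path meets the diagonal.

**Lemma 6.1.** We have $\sum_{m\ge1}\tau_m\le G_j$.

*Proof of Lemma 6.1.* For $a\ge0$ and $b\ge1$ with $a+b<n$, let $\mathcal T(a,b)$ be the set of standard tableaux of shape $\lambda^b/(a+1)$ whose path meets the diagonal and ends in column $n$. Such a path ends at $(n-b,n)$, so the slide is injective on $\mathcal T(a,b)$.

We shall show that the slide maps $\mathcal T(a,b)$ into $\mathcal T(a-1,b+1)$ when $a\ge1$. Then $j+1$ successive slides inject $\mathcal T(j,j)$ into the standard tableaux of shape $\lambda^{2j+1}$, which proves the lemma.

Let $U\in\mathcal T(a,b)$ have path $P$, and let $U'$ have path $P'$. Let $(k,k)$ be the first diagonal cell of $P$. Thus $a+1\le k\le n-1$.

*Claim 1:* The path $P'$ contains $(k-1,k-1)$.

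*Proof of Claim 1:* For $r<k$, let $P$ leave row $r$ in column $c_r$. Then $c_{k-1}=k$, and $c_r\ge r+2$ for $r\le k-2$. The path $P'$ starts in column $a<c_1$.

Suppose that $r\le k-2$ and that $P'$ reaches $(r,c_r-1)$. The cell $(r+1,c_r-1)$ exists and is not on $P$. Hence
$$U'(r+1,c_r-1)=U(r+1,c_r-1)<U(r+1,c_r)=U'(r,c_r),$$
and $P'$ steps down. Moreover, $P'$ cannot stop in a column smaller than $k$, since a right neighbor exists there. By induction, $P'$ enters each row $r<k$ in a column smaller than $c_r$. For $r=k-1$, this is Claim 1.

*Claim 2:* The path $P'$ ends in column $n$.

*Proof of Claim 2:* For $k\le c<n$, let $P$ leave column $c$ in row $r_c$. By Claim 1, $P'$ enters column $k$ in row $k-1<r_k$.

Suppose that $P'$ reaches $(r_c-1,c)$. The cell $(r_c-1,c+1)$ belongs to the shapes of both tableaux and is not on $P$. Hence
$$U'(r_c-1,c+1)=U(r_c-1,c+1)<U(r_c,c+1)=U'(r_c,c),$$
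and $P'$ steps right. Moreover, $P'$ cannot stop above row $r_c$ in column $c$, since a lower neighbor exists there. By induction, $P'$ leaves each of these columns above $P$, and so reaches column $n$.

Together, the two claims show that $U'\in\mathcal T(a-1,b+1)$. ∎

**Lemma 6.2.** If $j\ge2$, then $\tau_0\ge4^jG_j/(n+1)^3$.

*Proof of Lemma 6.2.* Take a standard tableau of shape $\lambda^j/(j)$. Delete its entry at $(1,n)$, shift the rest of its first row one cell to the right, and standardize. The result has shape $\lambda^j/(j+1)$, and its path runs along the first row and then down column $n$. This map is at most $(\ell+1)$-to-one. Hence $\tau_0\ge g^{\lambda^j/(j)}/(\ell+1)$.

The shifted Pieri rule ([Mac, III (8.15)]; see also [St1]) implies that $g^{\lambda/(r)}\ge g^\mu$ for strict partitions with $|\lambda|-|\mu|=r$ and $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. Apply this to $\lambda=\lambda^j$ and $\mu=\lambda^{j+1,j-1}$. By (4), we obtain
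$$\tau_0\ge\ell!\,V_n\,\varphi(j+1)\varphi(j-1)/j .$$
Consequently,
$$\frac{G_j}{\tau_0}\le2(j+1)\,\frac{j!^2}{(2j+1)!}\cdot\frac{q_{j+2}\cdots q_{2j+1}}{q_1\cdots q_{j-1}}\le2(j+1)\,4^{-j}q_1\le(n+1)^34^{-j}.\qquad∎$$

The third estimate shows that, for small $j$, keeping $x$ at the innermost position gains an exponential factor.

**Lemma 6.3.** Set $\zeta=\frac4{45}\,24^{-4}$ and $\Theta=(1+\zeta)^{(n-2)/2}$. Then
$$|\mathcal R(w_j)|\ge\frac{\Theta}{8n(n+1)}\left(\frac{4j^2}{e\,n(n+1)}\right)^{2j}G_j .$$

*Proof of Lemma 6.3.* Set $K=n-1$. Consider the word consisting of $K$ blocks, where the $i$-th block is a *head* followed by $s_2s_3\cdots s_{K-i+1}$. For $j<i\le K-j$, the head is $s_0s_1$, which performs moves 6 and 5. For $i=K-j+1$, it is the branch letter that performs move 6 and makes $x$ positive. For all other $i$, it is the unique admissible branch letter.

Each of the first $K-j$ blocks creates a minus sign and moves it as far outward as possible. After $j$ blocks, $x$ is innermost. Block $K-j+1$ returns $x$ to position $j+1$, and the remaining blocks create the minus signs to its left. So this word is a reduced expression for $w_j$.

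Write the $i$-th block in row $i$ of $\delta_K$, with its head in the diagonal cell. Regard a head $s_0s_1$ as two incomparable elements. Equal or noncommuting letters lie on equal or adjacent diagonals, and are comparable. Distinct linear extensions of this poset thus give distinct reduced expressions for $w_j$.

Let $\mathcal O$ be the order polytope of the nondiagonal cells. Write $y_k$ for the coordinate of $(k,k+1)$, with $y_0=0$ and $y_K=1$. Set
$$\gamma_k=y_k-y_{k-1},\qquad \Pi=\gamma_1\cdots\gamma_K,\qquad Z_p=\int_{\mathcal O}\Pi^p .$$
Then $Z_0=V_{K-1}$ and $Z_1=V_K$. The $\gamma_k$ sum to $1$, so any $2j$ of them have product at most $(2j)^{-2j}$. Integrating out the heads gives
$$\frac{|\mathcal R(w_j)|}{\ell!}\ge\int_{\mathcal O}\Pi\prod_{j<k\le K-j}\gamma_k\ \ge\ (2j)^{2j}Z_2. \tag{5}$$

We now improve the Cauchy–Schwarz inequality $Z_0Z_2\ge Z_1^2$ by an exponential factor. Write $z_k$ for the coordinate of $(k,k+2)$, with $z_0=0$ and $z_{K-1}=1$. Once all coordinates other than the $y_k$ are fixed, the $y_k$ with $1\le k<K$ range independently over the intervals
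$$[z_{k-1},z_k]\subseteq[y_{k-1},y_{k+1}].$$
Set $h_k=z_k-z_{k-1}$, $L_k=y_{k+1}-y_{k-1}$ and $a_k=\frac4{45}(h_k/L_k)^4$.

Let $I$ be either the set of odd or the set of even indices in $\{1,\dots,K-1\}$. Let $\mathcal O_I\subseteq\mathcal O$ be the region where $\prod_{k\in I}(1+a_k)\ge\Theta$.

*Claim 1:* For one of the two choices of $I$, we have $\int_{\mathcal O_I}\Pi\ge Z_1/4$.

*Proof of Claim 1:* We have $\Pi\le K^{-K}$. So the region where $\prod_kh_k<(8K)^{-(K-1)}$ contributes at most $K^{-K}(8K)^{-(K-1)}V_{K-2}$ to $Z_1$. By (4), we have $Z_1\ge(2K)^{-(2K-1)}V_{K-2}$. This contribution is therefore at most $2^{2-K}Z_1\le Z_1/2$.

Outside that region, the geometric mean of the $h_k/L_k$ is at least $(K-1)/(16K)\ge1/24$, because $\sum_kL_k\le2$. Convexity of $t\mapsto\log(1+e^t)$ then gives
$$\prod_k(1+a_k)\ge(1+\zeta)^{K-1}=\Theta^2 .$$
Hence every such point lies in one of the two regions $\mathcal O_I$. This proves Claim 1.

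*Claim 2:* We have $\bigl(\int_{\mathcal O_I}\Pi\bigr)^2\le Z_0Z_2/\Theta$.

*Proof of Claim 2:* Fix all coordinates except the $y_k$ with $k\in I$. This fixes the $a_k$ with $k\in I$, and hence decides membership in $\mathcal O_I$. The remaining coordinates are independent and uniform. Up to a constant, $\Pi$ is the product of the functions $f_k=(y_k-y_{k-1})(y_{k+1}-y_k)$ for $k\in I$.

A quadratic with leading coefficient $-1$ has variance at least $h^4/180$ on an interval of length $h$. Also, $0\le f_k\le L_k^2/4$. Thus $\mathbb E f_k^2\ge(1+a_k)(\mathbb E f_k)^2$.

On $\mathcal O_I$, the conditional mean of $\Pi^2$ is therefore at least $\Theta$ times the square of the conditional mean of $\Pi$. The Cauchy–Schwarz inequality over the fixed coordinates now proves Claim 2.

The two claims and (4) yield
$$Z_2\ge\frac{\Theta\,V_K^2}{16\,V_{K-1}}\ge\frac{\Theta\,V_n}{16}.$$
Substitute this into (5), and use $\varphi(2j+1)\le\frac{q_1}2\bigl(\frac{e\,q_1}{2j}\bigr)^{2j}$ with $q_1=n(n+1)$. ∎

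## 7. The proof of Theorem 2.2

*Proof of Theorem 2.2.* It suffices to treat odd $n$. For even $n$, we then use $D_{n-1}\subseteq D_n$ and halve $\alpha$.

Choose $\varepsilon>0$ such that $y\log(3/y^2)\le\frac14\log(1+\zeta)$ for $0<y\le\varepsilon$. Let $n$ be large. If $2j\le\varepsilon n$, then Lemma 6.3 gives
$$|\mathcal R(w_j)|\ge\frac{(1+\zeta)^{n/4-1}}{8n(n+1)}\,G_j .$$
If $2j>\varepsilon n$, then Lemma 6.2 gives $|\mathcal R(w_j)|\ge2^{\varepsilon n}G_j/(n+1)^3$. Hence there is a constant $\alpha>0$ such that
$$|\mathcal R(w_j)|\ge e^{2\alpha n}G_j\qquad\text{for all }2\le j\le(n-1)/2. \tag{6}$$

Let $\mathbb P_j$ be the uniform distribution on the reduced expressions for $w_j$, and set $m=\beta-(n-2)$. Proposition 5.3, Lemma 6.1 and (6) show that
$$\mathbb P_j(1\le m\le\alpha n)\le2^{\alpha n}e^{-2\alpha n}\le e^{-\alpha n}. \tag{7}$$
It remains to choose $j$ so that both sides of this gap have enough mass.

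For $j=2$, formula (4) gives $\tau_0\le g^{\delta_n}\le n^{10}G_2$. So (6) and (7) imply $\mathbb P_2(m>\alpha n)\ge1/2$. For $j=(n-1)/2$, we always have $m\le1$. Let $j$ be the largest index with $\mathbb P_j(m>\alpha n)\ge1/2$. Then $j<(n-1)/2$, and (7) gives $\mathbb P_{j+1}(m=0)\ge1/3$.

We have $w_j=s_{j+1}w_{j+1}s_{j+1}$, and the lengths add. Attaching $s_{j+1}$ at both ends therefore injects the reduced expressions for $w_{j+1}$ into those for $w_j$. It preserves $m$.

On the other hand, $|\mathcal R(u)|\le\ell(u)\,|\mathcal R(us)|$ for any descent $s$ of any element $u$. Indeed, the exchange property deletes one letter from a reduced expression for $u$ to give one for $us$. The result and the position of the deletion determine the original expression. The same holds on the left. Thus $|\mathcal R(w_j)|\le\ell(w_j)^2\,|\mathcal R(w_{j+1})|$, and
$$\mathbb P_j(m=0)\ge\frac1{3\,\ell(w_j)^2}\ge n^{-4}.$$
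The theorem holds with $w=w_j$ and $b=n-2$. ∎

*Proof of Corollary 2.3.* Let $\mathcal A$, $\mathcal C$ and $\mathcal B$ be the three sets of expressions in Theorem 2.2, in the order listed there. Note that $\ell(w)\le n^2$.

**(a)** A braid move changes $\beta$ by at most $1$. So every edge leaving $\mathcal A$ ends in $\mathcal C$. There are at most $n^2|\mathcal C|\le n^6e^{-\alpha n}|\mathcal A|$ such edges, and $\mathcal A$ contains at most half of the vertices.

**(b)** Each allowed step changes $\beta$ by at most $\alpha n$. For rewritten factors, this follows from Proposition 5.3 **(b)**. Thus the chain cannot pass from $\mathcal A$ to $\mathcal B$ without visiting $\mathcal C$.

Start it from the uniform distribution on $\mathcal A$. At every time, its density relative to the stationary distribution is at most $n^4$. The probability of visiting $\mathcal C$ within $t$ steps is therefore at most $tn^4e^{-\alpha n}$. If this is less than $1/4$, then the set $\mathcal B$ shows that the total variation distance from stationarity exceeds $1/4$.

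**(c)** Let $\ell=\ell(w)$, $M=\ell^2+\ell$ and $Q=(s_0s_1\cdots s_{n-1})^M$. Each reduced expression for $w$ occurs in $Q$ between $\binom M\ell$ and $\binom{M+\ell-1}\ell$ times. The ratio of these bounds is at most $(1+1/\ell)^\ell<e$.

The three probability bounds of Theorem 2.2 therefore hold for facets, up to a factor of $e$. A flip changes $\beta$ by at most $1$, and every facet has polynomially many neighbors. The argument of **(a)**, applied to the smaller side of the cut, completes the proof. ∎

## 8. Open questions

The most prominent case left open is the one without a branch node.

**Question 8.1.** Is the edge expansion of $\mathcal R(w)$ at least $n^{-O(1)}$ for every permutation $w\in S_n$? Is this true at least for the longest permutation?

The groups in the proof of Theorem 2.1 are infinite. Theorem 2.2 rules out a wide class of Markov chains in a finite type, but it does not rule out all algorithms.

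**Question 8.2.** Can $|\mathcal R(w)|$ be approximated in randomized polynomial time for $w\in D_n$? Does Theorem 2.1 hold with $d=3$?
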